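\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\tfrac12}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title[Moments over the ordinates of the zeros]{Unconditional moments of the Riemann zeta-function \\ over the ordinates of its zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
Let $\gamma$ run over the ordinates of the non-trivial zeros of $\zeta(s)$. Without any hypothesis on the zeros, we prove that
$\sum_{0<\gamma\le T}|\zeta(\frac12+i\gamma)|^2\ll T\log^2T$.
This removes the factor $\log\log T$ from the bound of Ivi\'c and Ramachandra. More generally, for every real $0<k<2$ we bound the $2k$-th moment of $\zeta(\frac12+i\gamma+ih)$ by $O_k(T(\log T)^{k^2+1})$, uniformly in the shift $h$. This uniform bound has the right order of magnitude. In fact, we obtain an asymptotic formula as soon as $h$ is averaged over a range that is long compared with the mean spacing of the zeros. The main step shows that zeros rarely cluster, even when the height is sampled with the weight $|\zeta(\frac12+it)|^{2k}$.
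\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the Riemann zeta-function at the points obtained by projecting its zeros onto the critical line. All of our results are unconditional.

\subsection{Definitions} We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$. Sums over $\rho$ or $\gamma$ run over all of them, with multiplicity. For $k>0$ and $h\in\R$ let
$$
I_k(T)=\int_T^{2T}|\zeta(\hh+it)|^{2k}\,\d t
\qquad\text{and}\qquad
D_k(T,h)=\sum_{T<\gamma\le 2T}|\zeta(\hh+i\gamma+ih)|^{2k}.
$$
Throughout, $T$ is sufficiently large and $L=\log T$. The function
$$
\nu(t)=\#\{\rho:\ |\gamma-t|\le 1/L\}
$$
counts ordinates on the scale of their mean spacing. Implied constants are absolute unless a subscript indicates otherwise.

The order of the continuous moments is known up to the fourth:
\begin{equation}\label{cont}
I_k(T)\asymp_k TL^{k^2}\qquad(0<k\le2).
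\end{equation}
In this generality the upper bound is due to Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}, and the lower bound to Radziwi\l\l\ and Soundararajan \cite{RS} and Heap and Soundararajan \cite{HS}. The ordinates have density about $L/2\pi$, so the natural scale for $D_k(T,h)$ is $TL^{k^2+1}$.

\subsection{Behavior under the Riemann hypothesis} Assuming the Riemann hypothesis (RH), Gonek \cite{Go} proved that, for fixed real $\alpha\ne0$,
\begin{equation}\label{Gonek}
D_1\Big(T,\frac{2\pi\alpha}{L}\Big)\sim\bigg(1-\Big(\frac{\sin\pi\alpha}{\pi\alpha}\Big)^2\bigg)\frac{TL^2}{2\pi}.
\end{equation}
Still under RH, Milinovich \cite{Mi} bounded the higher discrete moments of $\zeta(s)$ and its derivatives to within a factor $L^{\varepsilon}$ of the expected order, and Kirila \cite{Ki} removed that factor. The distribution of zeros near a point $t$ chosen with the weight $|\zeta(\frac12+it)|^{2k}$ was studied under RH by Bettin and Fazzari \cite{BF}.

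\subsection{Unconditional behavior} Under RH the sum $D_k(T,0)$ is zero. Without RH it measures the influence of the zeros off the critical line, and Ivi\'c \cite{I1} raised the problem of estimating it. A contour integral only evaluates sums of an analytic function at the points $\rho$. One must therefore exclude, by other means, the possibility that the ordinates accumulate on the thin set where $|\zeta(\frac12+it)|$ is large. The best result that we know of is the following.

\begin{theorem}[cf. Ramachandra \cite{Ra}, Ivi\'c \cite{I2}]\label{old}
We have
$$
\sum_{0<\gamma\le T}|\zeta(\hh+i\gamma)|^2\ll T\log^2T\,\log\log T.
$$
\end{theorem}

Ivi\'c \cite{I3} later treated short intervals. A related unconditional estimate, for the first moment of $|\zeta'(\rho)|$, is due to Garaev \cite{Ga}. Theorem \ref{old} leaves open whether the mean square of $\zeta(\frac12+it)$ over the ordinates can be of larger order than its mean square over the line. We show that it cannot, and that the same is true of every moment below the fourth.

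\begin{theorem}\label{main}
Let $0<k<2$ and let $j\ge0$ be an integer. Uniformly for real $|h|\le T/10$ we have
$$
\sum_{T<\gamma\le 2T}\big|\zeta^{(j)}(\hh+i\gamma+ih)\big|^{2k}\ll_{j,k}T(\log T)^{k^2+2jk+1}.
$$
In particular, $D_k(T,h)\ll_k T(\log T)^{k^2+1}$.
\end{theorem}

Taking $k=1$, $j=0$, $h=0$ and summing over dyadic ranges, we obtain the following.

\begin{corollary}\label{cor}
We have
$$
\sum_{0<\gamma\le T}|\zeta(\hh+i\gamma)|^2\ll T\log^2T.
$$
\end{corollary}

A short average over the shift turns the upper bound into an asymptotic formula.

\begin{theorem}\label{asymp}
Let $0<k<2$. Uniformly for $1/L\le H\le1$ we have
$$
\frac1H\int_0^HD_k(T,h)\,\d h=\frac{L}{2\pi}\,I_k(T)\,\bigg(1+O_k\Big(\frac1{\sqrt{HL}}\Big)\bigg).
$$
\end{theorem}

For $k=1$ the main term is asymptotic to $TL^2/2\pi$, which agrees with \eqref{Gonek} for large $\alpha$. Taking $H=C/L$, with $C$ large in terms of $k$, and using \eqref{cont} and Theorem \ref{main}, we find that
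$$
\max_{0\le h\le C/L}D_k(T,h)\asymp_kTL^{k^2+1}.
$$
Thus the uniform bound for $D_k(T,h)$ cannot be improved, even for shifts on the scale of the mean spacing.

\smallskip

Theorem \ref{main} rests on the following statement about clusters of ordinates.

\begin{theorem}\label{cluster}
Let $0<k<2$. Uniformly for real $|v|\le T/4$ we have
$$
\int_{T/2}^{4T}|\zeta(\hh+it)|^{2k}\,\exp\Big(\frac{2-k}{500}\,\nu(t+v)\Big)\,\d t\ll_kT(\log T)^{k^2}.
$$
\end{theorem}

\noindent\textsc{Remark:} Two questions are left open. At the single shift $h=0$ we do not prove that $D_1(T,0)=o(TL^2)$, although RH predicts that this sum vanishes. We also do not reach the endpoint $k=2$, since we need a moment of $\zeta(s)$ strictly higher than the one being estimated.

\subsection{General strategy} Call a Dirichlet polynomial \emph{short} if it has the form
$$
A(t)=\sum_{n\le T^{1/5}}a(n)\,n^{-it},
$$
with arbitrary complex coefficients, and write $\|A\|^2=\sum|a(n)|^2$. A translate $A(t-v)$ of a short polynomial is short and has the same norm. We use this repeatedly, together with the mean value theorem of Montgomery and Vaughan \cite{MV}: for any interval $U$,
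\begin{equation}\label{MVT}
\int_U\Big|\sum_{n\le N}c(n)\,n^{-it}\Big|^2\d t=\big(|U|+O(N)\big)\sum_{n\le N}|c(n)|^2.
\end{equation}
The argument has four steps.

\subsubsection{Step 1: From sums to integrals.} Subharmonicity bounds the value of $\zeta(s)$ at a point by a Poisson average on the critical line. This reduces Theorem \ref{main} to Theorem \ref{cluster}.

\subsubsection{Step 2: A mollifier that works for every weight.} We construct one mollifier $M(s)$ such that $\zeta M$ has bounded mean square on the critical line with respect to $|A(t)|^2\,\d t$, simultaneously for all short $A$. The proof estimates the norm of a convolution operator and involves no evaluation of main terms.

\subsubsection{Step 3: Counting zeros.} Convexity and Jensen's formula then show that $\nu(t)$ has an exponential tail under each of these weights. For $A=1$, estimates of this kind go back to Selberg's density theorem \cite{Se} and to Fujii \cite{Fu}. For longer intervals we insert a bandlimited test function into the explicit formula.

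\subsubsection{Step 4: Interpolation.} The Dirichlet polynomials of \cite{HRS} allow us to pass from the weights $|A(t)|^2$ to the weight $|\zeta(\frac12+it)|^{2k}$. A direct appeal to H\"older's inequality would lose an unbounded factor here. With these polynomials it loses only a constant.

\section{The reduction lemma}

\begin{lemma}\label{poisson}
Let $p>0$, let $j\ge0$ be an integer, and let $T/2\le t\le3T$. Then
$$
|\zeta^{(j)}(\hh+it)|^p\ll_{j,p}L^{jp}\bigg(1+L\int_{|u-t|\le T/10}\frac{|\zeta(\frac12+iu)|^p}{1+L^2(u-t)^2}\,\d u\bigg).
$$
\end{lemma}

\begin{proof}
Apply Cauchy's estimate on a circle of radius $1/(2L)$, and then the sub-mean value inequality for $|\zeta|^p$ on discs of the same radius. This gives
$$
|\zeta^{(j)}(\hh+it)|^p\ll_{j,p}L^{jp+2}\int_{-1/L}^{1/L}\int_{-1/L}^{1/L}|\zeta(\hh+x+i(t+y))|^p\,\d y\,\d x.
$$
By the functional equation, $|\zeta(\frac12-x+iu)|\ll|\zeta(\frac12+x+iu)|$ for $0\le x\le1/L$ and $u\asymp T$. We may therefore restrict the integral to $x>0$.

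Let
$$
F(s)=\frac{(s-1)\,\zeta(s)}{(s+1)(s+1-it)}.
$$
Since $(s-1)\zeta(s)\ll|s+1|^2$ for $\re s\ge\frac12$, the function $F$ is analytic and bounded in that half-plane, and $F(\frac12+iu)\ll1$ when $|u-t|>T/10$. Moreover, $|F(\frac12+iu)|\le|\zeta(\frac12+iu)|$ for all real $u$, and $|\zeta(s)|\ll|F(s)|$ in our region of integration. The bounded subharmonic function $|F|^p$ is at most the Poisson integral of its boundary values, so
$$
|F(\hh+x+i(t+y))|^p\le\frac1\pi\int_{\R}\frac{x\,|F(\frac12+iu)|^p}{x^2+(u-t-y)^2}\,\d u.
$$
For $0<x\le1/L$ we have
$$
\int_{-1/L}^{1/L}\frac{x\,\d y}{x^2+(u-t-y)^2}\ll\frac1{1+L^2(u-t)^2}.
$$
Integrating over $x$ and separating the range $|u-t|>T/10$ completes the proof.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{cluster}]
We use Lemma \ref{poisson} with $p=2k$ and $t=\gamma+h$, and sum over the $O(TL)$ ordinates in $(T,2T]$. Only values $u\in[T/2,4T]$ occur. Rounding $L(\gamma+h-u)$ toward zero to an integer $l$, we see that
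$$
\sum_{|\gamma+h-u|\le T/10}\frac1{1+L^2(u-\gamma-h)^2}\le\sum_{|l|\le TL/10}\frac{\nu(u-h+l/L)}{1+l^2}.
$$
The sum in Theorem \ref{main} is therefore
$$
\ll_{j,k}L^{2jk+1}\bigg(T+\sum_{|l|\le TL/10}\frac1{1+l^2}\int_{T/2}^{4T}|\zeta(\hh+iu)|^{2k}\,\nu(u-h+l/L)\,\d u\bigg).
$$
Since $|l/L-h|\le T/5$, each integral is $O_k(TL^{k^2})$ by Theorem \ref{cluster}.
\end{proof}

\section{Truncated Dirichlet convolutions}

\subsection{Preliminaries} Let $\mathcal H$ be the space of sequences $(a(n))_{1\le n\le T}$ with the $\ell^2$-norm. An arithmetic function $b$ defines an operator $C_b$ on $\mathcal H$ by
$$
(C_ba)(n)=\sum_{d\mid n}\frac{b(d)}{\sqrt d}\,a\Big(\frac nd\Big)\qquad(n\le T).
$$
The map $b\mapsto C_b$ is linear, and $C_{b*b'}=C_bC_{b'}$. If the product of $\sum b(n)n^{-1/2-it}$ and $\sum a(n)n^{-it}$ has length at most $T$, then its sequence of coefficients is $C_ba$.

The use of the Cauchy--Schwarz inequality in the next lemma is familiar from work on the limits of the Montgomery--Odlyzko method; compare Conrey, Ghosh and Gonek \cite{CGG}.

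\begin{lemma}\label{primes}
Let $\eta>0$. Suppose that $b(1)=0$ and $|b(n)|\le\Lambda(n)\min(\eta,1/\log n)$ for $n\ge2$. Then $\|C_b\|\ll\sqrt{\eta L}$.
\end{lemma}

\begin{proof}
For $n\le T$ we have $\sum_{d\mid n}\Lambda(d)=\log n\le L$. Hence
$$
|(C_ba)(n)|^2\le L\sum_{d\mid n,\ d\ge2}\frac{\Lambda(d)}d\min\Big(\eta^2,\frac1{\log^2d}\Big)\Big|a\Big(\frac nd\Big)\Big|^2,
$$
and summing over $n$ gives
$$
\|C_b\|^2\le L\sum_{d\ge2}\frac{\Lambda(d)}d\min\Big(\eta^2,\frac1{\log^2d}\Big).
$$
Recall that $\sum_{d\le x}\Lambda(d)/d\ll\log x$ for all $x\ge1$. The terms with $\log d\le1/\eta$ thus contribute $O(\eta)$ to the last sum. For each $m\ge0$, the terms with $2^m<\eta\log d\le2^{m+1}$ contribute $O(2^{-m}\eta)$.
\end{proof}

\begin{lemma}\label{ratio}
For $u,v\in\R$, let $r_{u,v}$ be the Dirichlet convolution of $n^{iu/L}$ and $\mu(n)n^{iv/L}$. There is an absolute constant $c_0$ such that
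$$
\|C_{r_{u,v}}\|\le\exp\big(c_0\sqrt{|u-v|}\big).
$$
\end{lemma}

\begin{proof}
If $u=v$, the operator is the identity. Otherwise, for $\re s>1$ we write
$$
\sum_{n\ge1}\frac{r_{u,v}(n)}{n^s}=\frac{\zeta(s-iu/L)}{\zeta(s-iv/L)}=\exp\bigg(\sum_{n\ge2}\frac{b(n)}{n^s}\bigg),
\qquad b(n)=\frac{\Lambda(n)}{\log n}\big(n^{iu/L}-n^{iv/L}\big),
$$
and set $b(1)=0$. Comparing coefficients gives $C_{r_{u,v}}=\exp(C_b)$, so $\|C_{r_{u,v}}\|\le\exp\|C_b\|$. Now apply Lemma \ref{primes} to $b/2$ with $\eta=|u-v|/L$.
\end{proof}

\subsection{Smooth cutoffs} We normalize the Fourier transform by $\widehat f(u)=\int_\R f(x)e^{-iux}\,\d x$. Fix an even smooth function $\phi\ge0$, supported in $[-\frac1{40},\frac1{40}]$, such that
\begin{equation}\label{decay}
\int_\R\phi(x)\,\d x=1\qquad\text{and}\qquad\widehat\phi(u)\ll\exp(-|u|^{2/3}).
\end{equation}
For example, take the infinite convolution of the uniform probability densities on $[-\kappa m^{-5/4},\kappa m^{-5/4}]$, $m\ge1$, with $\kappa>0$ small. Its Fourier transform is a product of factors of modulus at most $1$, of which at least $\lfloor(\kappa|u|/e)^{4/5}\rfloor$ have modulus at most $1/e$.

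For $0\le\tau\le1$ put $f_\tau=\mathbf 1_{[-1,\tau]}*\phi$. Then
\begin{equation}\label{ftau}
f_\tau(x)=\int_{x-\tau}^\infty\phi(w)\,\d w\quad(x\ge0),\qquad\text{and}\qquad\partial_\tau f_\tau(x)=\phi(x-\tau)\quad(x\in\R).
\end{equation}
The Fourier transforms of $f_\tau$ and $\partial_\tau f_\tau$ are both bounded in modulus by $2|\widehat\phi|$. With $g=f_{3/40}$, we define the mollifier
$$
M(s)=\sum_{n\ge1}\frac{\mu(n)}{n^s}\,g\Big(\frac{\log n}L\Big).
$$
Its coefficients are bounded by $1$, equal $\mu(n)$ for $n\le T^{1/20}$, and vanish for $n\ge T^{1/10}$.

We treat these cutoffs by Fourier inversion, as Green and Tao do for smooth sieve weights \cite[Appendix D]{GT}.

\begin{lemma}\label{multiplier}
Let $f$ be $f_\tau$ or $\partial_\tau f_\tau$, with $0\le\tau\le1$. Let $b_f$ be the Dirichlet convolution of $f(\log n/L)$ and $\mu(n)g(\log n/L)$. Then $\|C_{b_f}\|\ll1$.
\end{lemma}

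\begin{proof}
For every $n$ we have
$$
b_f(n)=\frac1{4\pi^2}\int_\R\int_\R\widehat f(u)\,\widehat g(v)\,r_{u,v}(n)\,\d u\,\d v.
$$
By Lemma \ref{ratio} and \eqref{decay}, it follows that
\[
\|C_{b_f}\|\ll\int_\R\int_\R\exp\big(-|u|^{2/3}-|v|^{2/3}+c_0\sqrt{|u-v|}\big)\,\d u\,\d v\ll1.\qedhere
\]
\end{proof}

\section{The mollified mean square}

\subsection{On the critical line}

\begin{lemma}\label{line}
For every short $A$ we have
$$
\int_{T/8}^{6T}|\zeta(\hh+it)M(\hh+it)|^2\,|A(t)|^2\,\d t\ll T\|A\|^2.
$$
\end{lemma}

\begin{proof}
Let $T/8\le t\le6T$ and put $\tau(t)=\log(t/2\pi)/(2L)$, so that $\frac25\le\tau(t)\le\frac35$. For $|w|\le\frac1{40}$ let $x=T^{\tau(t)+w}$ and $y=T^{\tau(t)-w}$. Then $2\pi xy=t$ and $x,y\ge T^{3/8}$. The approximate functional equation of Hardy and Littlewood \cite[Theorem 4.13]{Ti} gives
$$
\zeta(\hh+it)=\sum_{n\le x}n^{-1/2-it}+\chi(\hh+it)\sum_{n\le y}n^{-1/2+it}+O(T^{-1/6}),
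$$
where $|\chi(\frac12+it)|=1$. We integrate this against $\phi(w)\,\d w$. Using \eqref{ftau} and the fact that $\phi$ is even, we obtain
$$
|\zeta(\hh+it)|\le2\,|S_{\tau(t)}(t)|+O(T^{-1/6}),\qquad\text{where}\quad S_\tau(t)=\sum_{n\ge1}f_\tau\Big(\frac{\log n}L\Big)n^{-1/2-it}.
$$
Since $M(\frac12+it)\ll T^{1/20}$, the error term contributes $O(T\|A\|^2)$ to our integral, by \eqref{MVT}. For the main term, the fundamental theorem of calculus gives
$$
|S_{\tau(t)}(t)|^2\ll\int_{2/5}^{3/5}\big(|S_\tau(t)|^2+|\partial_\tau S_\tau(t)|^2\big)\,\d\tau.
$$
Fix $\tau$ in this range. The products of $M(\frac12+it)A(t)$ with $S_\tau(t)$ and with $\partial_\tau S_\tau(t)$ have length at most $T^{1/10+1/5+5/8}\le T$. Their coefficient sequences are $C_{b_f}a$, with $f=f_\tau$ and $f=\partial_\tau f_\tau$ respectively. The lemma now follows from \eqref{MVT} and Lemma \ref{multiplier}.
\end{proof}

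\subsection{Off the critical line} Put $E(s)=\zeta(s)M(s)-1$. For a nonzero short $A$ we consider the measure
$$
\d\lambda(t)=\frac{|A(t)|^2}{T\|A\|^2}\,\d t\qquad\text{on }[T/4,5T].
$$
Its total mass is $O(1)$ by \eqref{MVT}. All estimates involving $\lambda$ are uniform in $A$.

\begin{lemma}\label{offline}
For $|y|\le20$ we have
$$
\int|E(\sigma+iy+it)|^2\,\d\lambda(t)\ll
\begin{cases}
T^{-(\sigma-1/2)/11}&\text{if }\ \frac12\le\sigma\le20,\\[2pt]
T^{3(1/2-\sigma)}&\text{if }\ {-20}\le\sigma\le\frac12.
\end{cases}
$$
\end{lemma}

\begin{proof}
For $|\re z|\le20$, let $\Phi(z)\in L^2(\lambda)$ be the function
$$
t\mapsto e^{z^2}\,\frac{z+it-1}{z+it+21}\,E(z+it).
$$
The rational factor is bounded and removes the pole of $\zeta$. Hence $\Phi$ is a bounded analytic function in this strip, with values in $L^2(\lambda)$. We estimate its norm on three lines, writing $z=\sigma+iy$ with $y\in\R$ arbitrary.

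\smallskip

(i) Let $\sigma=\frac12$. If $|y|\le T/8$, then Lemma \ref{line}, applied to $A(t-y)$, gives $\|\Phi(z)\|\ll1$. If $|y|>T/8$, the same bound follows from $E(z+it)\ll y^2$ and the decay of $e^{z^2}$.

\smallskip

(ii) Let $\sigma=20$. The Dirichlet coefficients of $E$ vanish for $n\le T^{1/20}$ and are bounded by the divisor function $d(n)\le n$. Hence $\|\Phi(z)\|\ll T^{-9/10}$.

\smallskip

(iii) Let $\sigma=-20$. Here $\zeta(z+it)\ll(T+|y|)^{41/2}$ and $|M(z+it)|\le T^{21/10}$, so $\|\Phi(z)\|\ll T^{23}$.

\smallskip

We apply the three lines theorem to the inner product of $\Phi(z)$ with an arbitrary unit vector, on each side of $\sigma=\frac12$. It gives $\|\Phi(z)\|^2\ll T^{-\frac6{65}(\sigma-1/2)}$ on the right and $\|\Phi(z)\|^2\ll T^{\frac{92}{41}(1/2-\sigma)}$ on the left. When $|y|\le20$, the two factors multiplying $E(z+it)$ are $\gg1$ in modulus. Since $\frac6{65}>\frac1{11}$ and $\frac{92}{41}<3$, the lemma follows.
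\end{proof}

\section{Counting zeros}

\subsection{Applying Jensen's formula} For $T/4\le t\le5T$ and an integer $m\ge2$, let
$$
\mathcal R_m(t)=\{s:\ \re s\ge\hh+m/L,\ \ |\im s-t|\le1/L\}.
$$
Let $J(t)$ be the least $m\ge2$ such that $|E|\le\frac12$ throughout $\mathcal R_m(t)$. For $\re s\ge2$ we have $|E(s)|\le\sum_{n>T^{1/20}}d(n)n^{-2}\le\frac12$, so $J(t)\le2L$. Since $E(\rho)=-1$ and the zeros are symmetric about the critical line,
\begin{equation}\label{strip}
|\gamma-t|\le1/L\quad\Longrightarrow\quad|\beta-\hh|<J(t)/L.
\end{equation}

\begin{lemma}\label{tails}
We have
$$
\int e^{J(t)/12}\,\d\lambda(t)\ll1\qquad\text{and}\qquad\int e^{\nu(t)/250}\,\d\lambda(t)\ll1.
$$
\end{lemma}

\begin{proof}
Suppose that $J(t)>m\ge2$. Then $|E(s_0)|>\frac12$ at some $s_0\in\mathcal R_m(t)$ with $\re s_0<2$. The sub-mean value inequality on the disc of radius $1/L$ about $s_0$ gives
$$
\frac\pi{4L^2}\le\int_{\frac12+\frac{m-1}L}^3\ \int_{-2/L}^{2/L}|E(\sigma+iy+it)|^2\,\d y\,\d\sigma.
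$$
Integrating with respect to $\lambda$ and using Lemma \ref{offline}, we find that
\begin{equation}\label{Jtail}
\lambda\{J>m\}\ll L\int_{(m-1)/L}^\infty T^{-x/11}\,\d x\ll e^{-m/11}.
\end{equation}
This proves the first assertion.

Next, for $2\le m\le2L$, let $s_m=\frac12+m/L+it$ and
$$
Y_m(t)=\frac1{2\pi}\int_0^{2\pi}\Big|(\zeta M)\Big(s_m+\frac{6m}Le^{i\theta}\Big)\Big|^2\,\d\theta.
$$
On this circle we have $\frac12-5m/L\le\re s\le15$ and $|\im s-t|\le12$. Lemma \ref{offline} therefore gives
\begin{equation}\label{Ymean}
\int Y_m(t)\,\d\lambda(t)\ll e^{15m}.
\end{equation}
Suppose that $J(t)=m$. Then $|(\zeta M)(s_m)|\ge\frac12$, and by \eqref{strip} each zero counted by $\nu(t)$ lies within $3m/L$ of $s_m$. Jensen's formula and the concavity of the logarithm give
$$
2^{\nu(t)}\,|(\zeta M)(s_m)|\le Y_m(t)^{1/2},\qquad\text{so that}\qquad 4^{\nu(t)}\le4\,Y_m(t).
$$
For $V\ge40$ put $m_0=\lfloor V/20\rfloor$. Combining the last inequality with \eqref{Jtail} and \eqref{Ymean}, we obtain
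$$
\lambda\{\nu\ge V\}\ll e^{-m_0/11}+4^{-V}\sum_{2\le m\le m_0}e^{15m}\ll e^{-V/220}.
$$
This proves the second assertion.
\end{proof}

\subsection{Applying the explicit formula} This subsection is needed only for Theorem \ref{asymp}. Let
$$
N_H(t)=\#\{\rho:\ t-H\le\gamma\le t\}.
$$
We count these zeros with a bandlimited test function, as Goldston and Gonek \cite{GG} do under RH. Lemma \ref{tails} controls both the smoothing error and the zeros off the line.

We use the Guinand--Weil formula in the following form (see \cite[Theorem 5.12]{IK} and \cite[Lemma 1]{GG}). If $F$ is entire and is the inverse Fourier transform of a function $\widehat F\in C_c^\infty(\R)$, then
\begin{equation}\label{GW}
\begin{split}
\sum_\rho F\Big(\frac{\rho-\frac12}i\Big)=F\big(\tfrac i2\big)+F\big(-\tfrac i2\big)&+\frac1{2\pi}\int_\R F(u)\Big(\re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)\d u\\
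&-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(\widehat F(\log n)+\widehat F(-\log n)\big).
\end{split}
\end{equation}

\begin{lemma}\label{meso}
Let $q>0$ and $1/L\le H\le1$. For every short $A$ we have
$$
\int_T^{2T}\Big|N_H(t)-\frac{HL}{2\pi}\Big|^q\,|A(t)|^2\,\d t\ll_q(HL)^{q/2}\,T\|A\|^2.
$$
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{MVT}, we may assume that $q$ is an even integer. Put $\varepsilon=1/(30q)$ and $\Delta=\varepsilon L$. Fix an even real function $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and let $K$ be its inverse Fourier transform. Then $\int_\R K=1$ and $K(x+iy)\ll e^{|y|}(1+|x|)^{-3}$. Define
$$
G(z)=\Delta\int_{-H}^0K\big(\Delta(z-x)\big)\,\d x\qquad\text{and}\qquad\omega(x)=\frac1{1+\Delta^2x^2}.
$$
The transform $\widehat G$ is smooth and supported in $[-\Delta,\Delta]$. It satisfies $\widehat G(0)=H$ and $\widehat G(\xi)\ll\min(H,1/|\xi|)$. For real $x$ and $y$ we have
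\begin{equation}\label{approx}
G(x+iy)-\mathbf 1_{[-H,0]}(x)\ll e^{\Delta|y|}\big(\omega(x)+\omega(x+H)\big).
\end{equation}
Indeed, for $y=0$ this follows from $G(x)=\int_{\Delta x}^{\Delta(x+H)}K(w)\,\d w$. The general case follows by integrating $G'(z)=\Delta K(\Delta(z+H))-\Delta K(\Delta z)$ along a vertical segment.

Let $T\le t\le2T$ and apply \eqref{GW} to $F(z)=G(z-t)$. The terms $F(\pm\frac i2)$ are $O(1)$. By Stirling's formula, the factor multiplying $F(u)$ in the integral is $L+O(\log(2+|u-t|))$, so the integral term is $HL/2\pi+O(1)$. Together with \eqref{approx}, this gives
\begin{equation}\label{NH}
N_H(t)-\frac{HL}{2\pi}\ll1+|P(t)|+R(t)+R(t-H),
\end{equation}
where
$$
P(t)=\sum_{n\le T^\varepsilon}\frac{\Lambda(n)\,\widehat G(\log n)}{n^{1/2+it}}\qquad\text{and}\qquad R(t)=\sum_\rho T^{\varepsilon|\beta-1/2|}\,\omega(\gamma-t).
$$

The polynomial $P^{q/2}A$ has length at most $T$. Its coefficient sequence is $C_b^{q/2}a$, where $b(n)=\Lambda(n)\widehat G(\log n)$. Lemma \ref{primes}, with $\eta=H$, and \eqref{MVT} show that
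$$
\int_T^{2T}|P(t)|^q\,|A(t)|^2\,\d t\ll_q(HL)^{q/2}\,T\|A\|^2.
$$

Now let $T-1\le t\le2T$. The zeros with $|\gamma-t|>T/10$ contribute $O(1)$ to $R(t)$. Grouping the others and using \eqref{strip}, we find that
$$
R(t)\ll_q1+\sum_{|l|\le TL/10}\frac{\nu(t+l/L)\,e^{\varepsilon J(t+l/L)}}{1+l^2}.
$$
Since $2q\varepsilon<\frac1{12}$, Lemma \ref{tails} and the Cauchy--Schwarz inequality give $\int\nu^qe^{q\varepsilon J}\,\d\lambda\ll_q1$. We apply this to the translates of $A$ and use Minkowski's inequality to get
$$
\int_T^{2T}\big(R(t)+R(t-H)\big)^q\,|A(t)|^2\,\d t\ll_qT\|A\|^2.
$$
As $HL\ge1$, the lemma follows from \eqref{NH}.
\end{proof}

\section{Interpolation}

\subsection{The transfer lemma} The construction in this subsection, and the mean values \eqref{HRS1} and \eqref{HRS2}, are due to Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}. They rest on the twisted fourth moment of $\zeta(s)$; see Hughes and Young \cite{HY}. We only observe that their interpolation argument can carry an additional weight.

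\begin{lemma}\label{transfer}
Let $0<k<2$ and $X\in\{T/2,\,T,\,2T\}$. Let $W\ge0$ be a measurable function on $[X,2X]$ such that
$$
\int_X^{2X}W(t)^{2/(2-k)}\,|A(t)|^2\,\d t\le T\|A\|^2
$$
for every short $A$. Then
$$
\int_X^{2X}|\zeta(\hh+it)|^{2k}\,W(t)\,\d t\ll_kTL^{k^2}.
$$
\end{lemma}

\begin{proof}
We recall the setting of \cite[Section 2]{HRS}. Write $\log_m$ for the $m$-fold iterated logarithm, and let $\ell$ be the largest integer with $\log_\ell X\ge10^4$. Put $X_1=e^2$ and $X_m=\exp(\log X/(\log_mX)^2)$ for $2\le m\le\ell$. For these $m$ define
$$
\mathcal P_m(t)=\sum_{X_{m-1}\le p<X_m}\frac1{p^{1/2+it}},\qquad
P_m=\sum_{X_{m-1}\le p<X_m}\frac1p,\qquad
\mathcal N_m(t;\alpha)=\sum_{0\le n\le500P_m}\frac{(\alpha\,\mathcal P_m(t))^n}{n!}.
$$
By Mertens' theorem, $\frac12\log_mX\le P_m\le2\log_mX$. For $2\le v\le\ell$ let $r_v=\lceil50P_v\rceil$ and $Q_v=(\mathcal P_v/(50P_v))^{r_v}$, and let $Q_{\ell+1}=1$. For $2\le v\le\ell+1$ set
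$$
A_v(t)=Q_v(t)\prod_{2\le m<v}\mathcal N_m(t;k)\qquad\text{and}\qquad B_v(t)=Q_v(t)\prod_{2\le m<v}\mathcal N_m(t;k-2).
$$
The length of $A_v$ is at most $\prod_{2\le m\le\ell}X_m^{500P_m}\le X^{0.11}$, so $A_v$ is short. Put
$$
\mathcal I_v=\int_X^{2X}\big(|A_v(t)|^2+|\zeta(\hh+it)|^4\,|B_v(t)|^2\big)\,\d t.
$$
By \cite[Propositions 2 and 3]{HRS} we have
\begin{equation}\label{HRS1}
\mathcal I_{\ell+1}\ll_kX(\log X)^{k^2}
\end{equation}
and, for $2\le v\le\ell$,
\begin{equation}\label{HRS2}
\mathcal I_v\ll_kX(\log X)^4(\log X_{v-1})^{k^2-4}\ \frac{18^{r_v}\,r_v!\,P_v^{r_v}\,e^{P_v}}{(50P_v)^{2r_v}}.
\end{equation}
Since $r_v!\le(51P_v)^{r_v}$ and $18\cdot51/50^2<1/e$, the fraction in \eqref{HRS2} is at most $e^{-49P_v}$. We also have $\log X/\log X_{v-1}\le e^{4P_v}$. Hence $\mathcal I_v\ll_kTL^{k^2}e^{-33P_v}$ for $v\le\ell$, and
\begin{equation}\label{HRS3}
\sum_{2\le v\le\ell+1}\mathcal I_v\ll_kTL^{k^2}.
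\end{equation}

Let $\mathcal A=\sum_v|A_v|^2$ and $\mathcal B=\sum_v|B_v|^2$. We claim that
\begin{equation}\label{pointwise}
\mathcal B(t)^{k/2}\,\mathcal A(t)^{1-k/2}\gg1\qquad(t\in\R).
\end{equation}
Given $t$, let $v$ be the least index with $|\mathcal P_v(t)|>50P_v$, or $v=\ell+1$ if there is none. Then $|Q_v(t)|\ge1$. For $m<v$ and $|\alpha|\le2$, the tail omitted from the exponential series is at most
$$
\sum_{n>500P_m}\frac{(100P_m)^n}{n!}\le(e/5)^{500P_m}\le e^{-300P_m}.
$$
Thus $|\mathcal N_m(t;\alpha)|\ge(1-e^{-200P_m})\,|e^{\alpha\mathcal P_m(t)}|$. Writing $\Sigma=\re\sum_{2\le m<v}\mathcal P_m(t)$, we obtain $|A_v(t)|\gg e^{k\Sigma}$ and $|B_v(t)|\gg e^{(k-2)\Sigma}$. It follows that $|B_v(t)|^k|A_v(t)|^{2-k}\gg1$, which proves \eqref{pointwise}.

By \eqref{pointwise} and H\"older's inequality,
$$
\int_X^{2X}|\zeta(\hh+it)|^{2k}\,W\,\d t\ll\bigg(\int_X^{2X}|\zeta(\hh+it)|^4\,\mathcal B\,\d t\bigg)^{k/2}\bigg(\int_X^{2X}W^{2/(2-k)}\,\mathcal A\,\d t\bigg)^{1-k/2}.
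$$
The first integral on the right is at most $\sum_v\mathcal I_v$. By hypothesis the second is at most $T\sum_v\|A_v\|^2$, which is $\ll\sum_v\mathcal I_v$ by \eqref{MVT}. The lemma now follows from \eqref{HRS3}.
\end{proof}

\subsection{Proof of Theorem \ref{cluster}} Let $|v|\le T/4$ and $X\in\{T/2,\,T,\,2T\}$. The interval $[X+v,2X+v]$ lies in $[T/4,5T]$. For any short $A$, Lemma \ref{tails} applied to $A(t-v)$ gives
$$
\int_X^{2X}e^{\nu(t+v)/250}\,|A(t)|^2\,\d t\ll T\|A\|^2.
$$
A constant multiple of $W(t)=\exp\big(\frac{2-k}{500}\nu(t+v)\big)$ therefore satisfies the hypothesis of Lemma \ref{transfer}. Adding the conclusions for the three values of $X$ proves Theorem \ref{cluster}, and with it Theorem \ref{main} and Corollary \ref{cor}. \qed

\subsection{Proof of Theorem \ref{asymp}} Substituting $t=\gamma+h$ in each term, we have
$$
\int_0^HD_k(T,h)\,\d h=\int_T^{2T+H}|\zeta(\hh+it)|^{2k}\ \#\{\rho:\ T<\gamma\le2T,\ \ t-H\le\gamma\le t\}\,\d t.
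$$
For $T+H<t\le2T$ the count equals $N_H(t)$. On the two remaining intervals of length $H$ we use the classical bounds $N_H(t)\ll L$ and $\zeta(\frac12+it)\ll t^{1/5}$. This gives
$$
\int_0^HD_k(T,h)\,\d h=\int_T^{2T}|\zeta(\hh+it)|^{2k}\,N_H(t)\,\d t+O\big(HL\,T^{4/5}\big).
$$
By Lemma \ref{meso} with $q=2/(2-k)$, the function
$$
W(t)=(HL)^{-1/2}\,\Big|N_H(t)-\frac{HL}{2\pi}\Big|,
$$
multiplied by a positive constant depending on $k$, satisfies the hypothesis of Lemma \ref{transfer} with $X=T$. Consequently
$$
\int_0^HD_k(T,h)\,\d h=\frac{HL}{2\pi}\,I_k(T)+O_k\big((HL)^{1/2}\,TL^{k^2}\big).
$$
Dividing by $H$ and using the lower bound in \eqref{cont} completes the proof. \qed

\end{document}
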